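\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\rk}{\operatorname{rk}_0}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fF}{\mathfrak{F}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Gottlieb groups and deformations of odd Sullivan algebras}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
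Jessup and Lupton asked whether the toral rank of a finite complex with rational homotopy only in odd degrees is at most the dimension of its rational Gottlieb group. We show that the answer is no, and that the Gottlieb group gives no upper bound at all. For all $r\geq 1$ and $0\leq g\leq r$, we construct a closed, simply connected manifold of this kind with toral rank $r$ and a Gottlieb group of dimension $g$. The smallest counterexample has total rational homotopy of dimension six. We also prove a substitute for the proposed inequality: when the toral rank equals the dimension of the center of the homotopy Lie algebra, the differential of the minimal model vanishes to second order along a product of that many spheres. This gives Halperin's toral rank conjecture for all two-stage spaces with odd generators that satisfy this equality, extending a theorem of Allday and Puppe for quadratic differentials.
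\end{quote}
}

\section{Introduction}\label{sec:intro}

In 1985, Halperin \cite{Hal85} asked whether a simply connected finite complex $X$ with an almost free action of an $r$-dimensional torus must have total Betti number at least $2^r$. This is now known as the toral rank conjecture. Work on it requires upper bounds for the rational toral rank $\rk(X)$, the largest $r$ for which such an action exists on a finite complex in the rational homotopy type of $X$. Two subspaces of $\pi_*(X)\otimes\Q$ are natural candidates to provide one:
\begin{itemize}
\item the center $Z(X)$, which consists of the classes whose Whitehead products with all other classes vanish
\item the rational Gottlieb group $G(X)\subset Z(X)$, which is spanned by the maps $S^q\to X$ that extend, together with the identity of $X$, to $S^q\times X$ \cite{Got69}.
\end{itemize}
Both are analogues of the center of the fundamental group, which bounds the rank of a torus acting effectively on a closed aspherical manifold \cite{CR70}.

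The analogy is closest when $X$ is {\bf odd}, meaning that its rational homotopy groups vanish in even degrees. For such spaces Allday and Puppe proved that $\rk(X)\leq\dim Z(X)$; see \cite{AP86} and \cite[\S 4.3]{AP93}. If the minimal model of $X$ has a quadratic differential, then $Z(X)=G(X)$. In general the center sees only the quadratic part of the differential, and it can be much larger than the toral rank. The Gottlieb group sees the whole differential, and Jessup and Lupton \cite[Question 3.7]{JL04} asked whether every odd finite complex satisfies
\begin{equation}\label{question}
\rk(X)\;\leq\;\dim G(X).
\end{equation}

The purpose of this paper is to answer their question and to find out what remains true. Our main result (Propositions \ref{elliptic case} and \ref{hyperbolic case}) says that \eqref{question} fails in every possible way.

\begin{theorem}\label{first}
Let $r\geq 1$ and $0\leq g\leq r$. There is a closed, simply connected, odd manifold $M$ with a free smooth action of an $r$-dimensional torus such that
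$$\rk(M)=\dim Z(M)=r\qquad\text{and}\qquad\dim G(M)=g.$$
We may take $M$ to be elliptic if $g\geq 1$, and two-stage if $g\geq 2$.
\end{theorem}

\noindent
The terms elliptic and two-stage are recalled in Definition \ref{odd}. The top rational homotopy group of an elliptic space lies in its Gottlieb group, so an example with $g=0$ cannot be elliptic.

We also determine how large a counterexample has to be (Propositions \ref{six} and \ref{five}).

\begin{theorem}\label{second}
The inequality \eqref{question} holds for every odd space with $\dim\pi_*(X)\otimes\Q\leq 5$. It fails for a closed odd manifold with $\dim\pi_*(X)\otimes\Q=6$.
\end{theorem}

Our approach is to regard the Borel construction as a deformation of the minimal model over a polynomial ring. The constant term of the deformed differential, which we call its curvature, produces elements of the center. Gottlieb elements arise in the same way from deformations of first order. A torus action can avoid the Gottlieb group because its curvature may appear only at high order, after terms of lower order have removed the obstructions. The simplest instance is the following.

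\begin{example}\label{intro example}
Take closed generators $a,b,c,b',c'$ of degree $3$ and $u,v$ of degree $7$, along with a generator $w$ of degree $15$ such that
$$dw=vabc+uab'c'.$$
The Gottlieb group is spanned by the class dual to $w$. For instance, the class dual to $v$ is excluded because $abc$ is not exact. Now adjoin $s$ and $t$ in degree $2$, and put
$$Du=t\,ab,\qquad Dv=t^4,\qquad Dw=s^8+vabc-t^3uc+uab'c'.$$
The first formula makes $t\,abc$ exact, and this leaves room for the second. We obtain a free action of a two-dimensional torus; see Proposition \ref{quartic}.
\end{example}

Although the central elements coming from a torus action need not be Gottlieb elements, they are not arbitrary. In Theorem \ref{normal form} we show that if $\rk(X)=\dim Z(X)=r$, then the minimal model of $X$ maps onto an exterior algebra on $r$ generators in such a way that the image of the differential lies in the square of the kernel. For two-stage spaces this is enough to prove a strong form of Halperin's conjecture (Corollary \ref{trc}).

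\begin{theorem}\label{third}
Let $X$ be an odd two-stage space, and let $n=\dim\pi_*(X)\otimes\Q$. If $\rk(X)=\dim Z(X)=r$, then
$$\dim H^*(X;\Q)\;\geq\;2^{(n+r)/2}\;\geq\;2^r.$$
\end{theorem}

\noindent
When the differential is quadratic, the equality $\rk(X)=\dim Z(X)$ always holds, and the bound $2^r$ is a theorem of Allday and Puppe \cite{AP86} that rests on work of Deninger and Singhof \cite{DS88}. Jessup and Lupton \cite{JL04} reproved it and allowed even generators under connectivity hypotheses, still with a quadratic differential. They also gave a lower bound for the cohomology of an arbitrary two-stage space, and the last step in our proof of Theorem \ref{third} is a relative version of their argument.

\begin{remark}
The constructions closest to ours are the examples of Halperin recorded in \cite[\S 3]{JL04}, which show that multiplying by an odd sphere can raise the toral rank by more than one. The generator $u$ in Example \ref{intro example} plays the part of that auxiliary sphere. What we add is a way to use such spheres while keeping all generators odd, and while keeping the auxiliary generators out of the Gottlieb group and, in Theorem \ref{first}, out of the center. In the opposite direction to our results, it is shown in \cite[\S 3]{JL04} that $\dim G(X)$ can exceed $\rk(X)$ by an arbitrary amount.

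We do not prove or disprove the toral rank conjecture itself. In particular, we do not know whether it holds for all odd two-stage spaces with $\rk(X)<\dim Z(X)$.
\end{remark}

\section{Odd algebras, centers, and Gottlieb groups}\label{sec:odd}

In this section we describe the center and the Gottlieb group in terms of minimal models, and we give a criterion for excluding classes from the latter. All spaces are simply connected finite complexes, and all algebras are over $\Q$. We refer to \cite{FHT} for the basic theory. For a graded vector space $W$, we write $\La W$ for the free graded-commutative algebra on $W$ and $W^*$ for the graded dual. Elements of $\La^kW$ are said to have {\bf length} $k$.

\begin{definition}\label{odd}
An {\bf odd algebra} is a minimal Sullivan algebra $A=(\La W,d)$ in which $W$ has finite type and lies in odd degrees $\geq 3$. It is {\bf elliptic} if $W$ is finite-dimensional. It is {\bf two-stage} if, in addition, $W=U\oplus V$ with $dU=0$ and $dV\subset\La U$. We apply the same words to a space that has such a minimal model.
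\end{definition}

By parity, the differential of an odd algebra is a sum $d=d_2+d_4+\cdots$ of derivations with $d_kW\subset\La^kW$. For $\la\in W^*$, let $\partial_\la$ be the odd derivation of $\La W$ that restricts to $\la$ on $W$.

\begin{definition}
The {\bf center} of $A$ is
$$Z(A):=\{\la\in W^*\mid \partial_\la(d_2W)=0\}.$$
The {\bf Gottlieb group} $G(A)\subset W^*$ is spanned by those $\la\in (W^q)^*$, for all $q$, that are restrictions to $W^q$ of a derivation $\theta$ of degree $-q$ with $\theta d+d\theta=0$.
\end{definition}

If $A$ is the minimal model of $X$, then $W^*\cong\pi_*(X)\otimes\Q$. This isomorphism takes $Z(A)$ to $Z(X)$, since $d_2$ is dual to the Whitehead product \cite[\S 13(e)]{FHT}. It takes $G(A)$ to $G(X)$ by \cite{FH82}, \cite[\S 29(d)]{FHT}, and \cite{Lan75}.

\begin{lemma}\label{G in Z}
We have $G(A)\subset Z(A)$. If $\partial_\la(dW)=0$, then $\la\in G(A)$. In particular, $G(A)=Z(A)$ when $d=d_2$.
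\end{lemma}

\begin{proof}
Let $\theta$ be a derivation that exhibits $\la$ as an element of $G(A)$. For $w\in W$, the element $\theta(w)$ has even degree, so it is the sum of $\la(w)$ and terms of length at least two. The part of $\theta dw+d\theta w$ of length one is therefore $\partial_\la(d_2w)$, which must vanish. If $\partial_\la(dW)=0$, then $\partial_\la d+d\partial_\la$ is a derivation that kills $W$, so we may take $\theta=\partial_\la$.
\end{proof}

Now fix a homogeneous basis of $W$. We call a monomial in this basis {\bf reduced} if it is not divisible by any monomial that occurs in the differential of a basis element. By the Leibniz rule, no reduced monomial occurs in any element of the image of $d$.

\begin{lemma}\label{detect}
Suppose that $x\in W$ satisfies $dx=\sum_{i=1}^k v_i\ell_i$, where the $v_i$ are basis elements and the $\ell_i$ are, up to sign, distinct reduced monomials of the same length. Suppose also that no $\ell_i$ is divisible by any $v_j$. Then every $\la\in G(A)$ vanishes on $v_1,\ldots,v_k$.
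\end{lemma}

\begin{proof}
We may assume that $\la$ is homogeneous. If $\theta$ is a corresponding derivation, then
$$\sum_{i=1}^k\theta(v_i)\,\ell_i-\sum_{i=1}^k v_i\,\theta(\ell_i)=-d\theta(x).$$
The monomial $\ell_j$ occurs neither in the second sum nor on the right. Its coefficient in the first sum is the constant term of $\theta(v_j)$, which is $\la(v_j)$.
\end{proof}

\section{Deformations and torus actions}\label{sec:deformations}

In this section we recall the algebraic description of almost free torus actions, and we explain how it produces elements of the center. Let $A=(\La W,d)$ be an odd algebra. Let $S=\Q[t_1,\ldots,t_r]$, with each $t_i$ in degree two, and let $\mm=(t_1,\ldots,t_r)$.

\begin{definition}
A {\bf deformation} of $A$ of {\bf rank} $r$ is an $S$-linear derivation $D$ of $S\otimes\La W$ of degree one such that $D^2=0$ and $D$ reduces to $d$ modulo $\mm$. It is {\bf proper} if $H(S\otimes\La W,D)$ is finite-dimensional.
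\end{definition}

We give $S$ length zero and write $D=D_0+D_2+D_4+\cdots$, where $D_k$ is an $S$-linear derivation with $D_kW\subset S\otimes\La^kW$. We call $D_0\colon W\to S$ the {\bf curvature}, and we call the ideal $I\subset S$ generated by its image the {\bf curvature ideal}. Note that every generator from $W$ that appears in $Dw$ has smaller degree than $w$, and that $I\subset\mm^2$. Thus $(S\otimes\La W,D)$ is again a minimal Sullivan algebra.

\begin{theorem}{\em\cite[Proposition 4.2]{Hal85}}\label{halperin}
If $X$ has minimal model $A$, then $\rk(X)$ is the largest rank of a proper deformation of $A$.
\end{theorem}

The next lemma is a special case of a finiteness criterion of Halperin \cite{Hal77}.

\begin{lemma}\label{proper}
If $D$ is proper, then $S/I$ is finite-dimensional. The converse holds if $A$ is elliptic.
\end{lemma}

\begin{proof}
Setting $W$ equal to zero gives a chain map $(S\otimes\La W,D)\to(S/I,0)$. It is surjective on cohomology because $S$ consists of cocycles, and this proves the first statement. For the second, filter $S\otimes\La W$ by the sum of the degree and the length. This sum is preserved by $D_0$ and raised by every other $D_k$, and the filtration is finite in each degree. Hence the cohomology of $D$ is no larger than that of $D_0$. The latter is the Koszul homology of a finite set of generators of $I$, so it is a finitely generated $S/I$-module.
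\end{proof}

To obtain smooth actions, we use the realization theorem of Sullivan \cite[Theorem 13.2]{Sul77} and Barge \cite{Bar76}. It says that a simply connected minimal Sullivan algebra is the model of a closed, simply connected smooth manifold if its cohomology is a Poincar\'e duality algebra whose top degree is at least five and is not divisible by four.

\begin{proposition}\label{realize}
Let $D$ be a proper deformation of $A$ of rank $r$. Suppose that its cohomology is a Poincar\'e duality algebra with top degree $N\geq 5$, and that $N$ is not divisible by four. Then $A$ is the minimal model of a closed, simply connected manifold with a free smooth action of an $r$-dimensional torus.
\end{proposition}

\begin{proof}
Let $B$ be a closed, simply connected manifold with minimal model $(S\otimes\La W,D)$. Then $t_1,\ldots,t_r$ is a basis of $H^2(B;\Q)$. Let $M\to B$ be the principal torus bundle classified by a basis of $H^2(B;\Z)$. The group $\pi_2(B)$ maps onto the fundamental group of the torus, so $M$ is simply connected. A model of $M$ is obtained from that of $B$ by adjoining $r$ generators of degree one whose differentials span $S^2$. Setting these generators and the $t_i$ equal to zero is a quasi-isomorphism onto $A$.
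\end{proof}

If $A$ is elliptic and $D$ is proper, then Poincar\'e duality is automatic, and
\begin{equation}\label{top degree}
N=-r+\sum_q q\dim W^q;
\end{equation}
see \cite{Hal77} or \cite[\S\S 32 and 38]{FHT}.

The following is the inequality of Allday and Puppe. We include its proof because the next section begins with the same choice of generators.

\begin{proposition}\label{center bound}
Let $D$ be a proper deformation of rank $r$, and let $\mu$ be the minimal number of generators of its curvature ideal. Then $r\leq\mu\leq\dim Z(A)$.
\end{proposition}

\begin{proof}
The first inequality follows from Lemma \ref{proper} and Krull's height theorem. Let $W_1$ be the kernel of the surjection $W\to I/\mm I$ induced by the curvature. Choose a graded complement $W_0$, with homogeneous basis $v_1,\ldots,v_\mu$. The elements $f_i:=D_0v_i$ generate $I$ minimally.

If $a$ belongs to a homogeneous basis of $W_1$, then $D_0a=\sum c_if_i$ with $c_i\in\mm$ homogeneous. Replacing $a$ with $a-\sum c_iv_i$ preserves length and changes nothing modulo $\mm$. We may therefore assume that
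\begin{equation}\label{koszul}
D_0=\sum_{i=1}^\mu f_i\,\frac{\partial}{\partial v_i}.
\end{equation}
The part of $D^2w=0$ of length one says that $\sum f_i\,\partial(D_2w)/\partial v_i=0$. A relation among minimal generators has its coefficients in $\mm$, so $\partial(d_2w)/\partial v_i=0$ for all $i$ and all $w\in W$. Thus the annihilator of $W_1$, which has dimension $\mu$, is contained in $Z(A)$.
\end{proof}

\section{Regular deformations and the toral rank conjecture}\label{sec:regular}

The proof of Proposition \ref{center bound} used only the first of the equations that make up $D^2=0$. In this section we use the rest of them, under a hypothesis on the curvature, to prove Theorem \ref{third}.

\begin{definition}
A proper deformation of rank $r$ is {\bf regular} if its curvature ideal is generated by $r$ elements.
\end{definition}

By Lemma \ref{proper}, these $r$ elements form a regular sequence. By Proposition \ref{center bound}, every proper deformation of rank $\dim Z(A)$ is regular.

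\begin{theorem}\label{normal form}
Suppose that the odd algebra $A$ has a regular deformation of rank $r$. Then there is a surjection of graded algebras $\rho\colon A\to\La W_0$, where $W_0$ is an $r$-dimensional space in odd degrees, such that $d(A)\subset(\ker\rho)^2$.
\end{theorem}

\begin{proof}
Choose $W=W_0\oplus W_1$ as in the proof of Proposition \ref{center bound}, so that \eqref{koszul} holds with $\mu=r$. Then $(S\otimes\La W,D_0)$ is the tensor product of $\La W_1$ with the Koszul complex of a regular sequence. In particular, every $D_0$-cycle in $S\otimes\La^iW_0\otimes\La^jW_1$ with $i>0$ is a $D_0$-boundary.

Let $J\subset S\otimes\La W$ be the ideal generated by $W_1$. We will conjugate $D$ by automorphisms of graded $S$-algebras, without changing $D_0$, so that $D_kW\subset J^2$ for all $k\geq 2$. Fix an even $k\geq 2$, and suppose that $D_iW\subset J^2$ whenever $2\leq i<k$. Each of these $D_i$ is a derivation, so its entire image lies in $J^2$. The part of $D^2w=0$ of length $k-1$ gives
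$$D_0D_kw=-\sum_{2\leq i<k}D_iD_{k-i}\,w\;\in\;J^2.$$
Write $D_kw=p(w)+q(w)$, where $q(w)\in J^2$ and
$$p(w)\in\big(S\otimes\La^kW_0\big)\oplus\big(S\otimes\La^{k-1}W_0\otimes W_1\big).$$
Since $D_0$ preserves the number of factors from $W_1$, we have $D_0p(w)=0$. Since $k-1>0$, there is a degree-preserving linear map $h\colon W\to S\otimes\La^{k+1}W$ with $D_0h(w)=p(w)$.

Let $\Phi$ be the $S$-algebra automorphism defined by $\Phi(w)=w-h(w)$. Modulo terms of length at least $k+2$, we have
$$D\Phi(w)\equiv\sum_{i<k}D_iw+q(w).$$
The automorphism $\Phi^{-1}$ fixes $S$, and it changes an element of length $i\geq 2$ only by terms of length at least $i+k$. The same congruence therefore holds for $\Phi^{-1}D\Phi(w)$. Thus conjugation by $\Phi$ leaves $D_i$ unchanged for $i<k$ and replaces $D_kw$ with $q(w)\in J^2$, which completes the inductive step.

The automorphism used at step $k$ is the identity in degrees less than $3(k+1)$, so the composite of all of these automorphisms is well defined. Modulo $\mm$, it conjugates $d$ to a differential whose image lies in the square of the ideal generated by $W_1$. In these new generators, we take $\rho$ to be the quotient by that ideal.
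\end{proof}

The generators produced by Theorem \ref{normal form} need not respect a given two-stage decomposition. The next lemma repairs this.

\begin{lemma}\label{adapted}
Let $A=(\La(U\oplus V),d)$ be a two-stage odd algebra with $n$ generators, and suppose that it has a regular deformation of rank $r$. Then there are homogeneous elements $a_1,\ldots,a_m$, with $m\leq n-r$, that belong to a set of free generators of $\La U$ and satisfy
$$dV\subset\sum_{i<j}a_ia_j\,\La U.$$
\end{lemma}

\begin{proof}
Let $\rho$ be as in Theorem \ref{normal form}, and let $W'\subset W_0$ be the image of $U$ under the map induced by $\rho$ on indecomposables. Then $\dim W'\geq r-\dim V$. Choose a graded projection $W_0\to W'$, and let $\rho'\colon A\to\La W'$ be the resulting composite. Its restriction to $\La U$ is surjective, since it is surjective on indecomposables. Let $K\subset\La U$ be the kernel of this restriction.

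Lift a homogeneous basis of $W'$ to $\La U$, and complete the lifts to a set of free generators by homogeneous elements $a_1,\ldots,a_m$. After subtracting polynomials in the lifts, we may assume that each $a_i$ lies in $K$. Then the $a_i$ generate $K$, and $m=\dim U-\dim W'\leq n-r$.

Finally, define a homomorphism $\sigma\colon A\to\La U$ of graded algebras that is the identity on $\La U$ and takes each basis element $v$ of $V$ to a preimage of $\rho'(v)$. Then $\rho'\sigma=\rho'$, so $\sigma(\ker\rho)\subset K$. For $v\in V$, it follows that $dv=\sigma(dv)\in K^2$.
\end{proof}

\begin{theorem}\label{betti}
If $A$ is a two-stage odd algebra with $n$ generators that has a regular deformation of rank $r$, then $\dim H(A)\geq 2^{(n+r)/2}$.
\end{theorem}

\begin{proof}
Let $a_1,\ldots,a_m$ be as in Lemma \ref{adapted}. As in \cite[\S 2.1]{JL04}, we enlarge $A$ to an algebra $A'$ by adjoining odd generators $y_{ij}$ with $dy_{ij}=a_ia_j$ for $i<j$. By the Gysin sequence, each new generator at most doubles the dimension of the cohomology, so
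\begin{equation}\label{upper}
\dim H(A')\leq 2^{\binom m2}\dim H(A).
\end{equation}
For each basis element $v$ of $V$, write $dv=\sum a_ia_jh_{ij}$ with $h_{ij}\in\La U$ homogeneous, and replace $v$ with the cocycle $v-\sum y_{ij}h_{ij}$. This exhibits $A'$ as the tensor product of the subalgebra $F$ generated by the $a_i$ and $y_{ij}$ with an exterior algebra on $n-m$ closed generators.

We estimate $H(F)$ by the method of Deninger and Singhof \cite{DS88}. The differential algebra $F\otimes\C$ has an automorphism of order dividing four that multiplies each $a_i$ by $\sqrt{-1}$ and each $y_{ij}$ by $-1$. All of the generators are odd, so its Lefschetz number is $(1-\sqrt{-1})^m\,2^{\binom m2}$. The absolute value of this number is at most $\dim H(F)$. Hence
$$\dim H(A')\geq 2^{n-m}\cdot 2^{m/2+\binom m2}.$$
Comparing with \eqref{upper}, we obtain $\dim H(A)\geq 2^{n-m/2}\geq 2^{(n+r)/2}$.
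\end{proof}

Theorem \ref{halperin}, Proposition \ref{center bound}, and Theorem \ref{betti} together give the following, which is Theorem \ref{third}.

\begin{corollary}\label{trc}
If $X$ is an odd two-stage space with $\dim\pi_*(X)\otimes\Q=n$ and $\rk(X)=\dim Z(X)=r$, then $\dim H^*(X;\Q)\geq 2^{(n+r)/2}\geq 2^r$.
\end{corollary}

\section{Example: Sphere bundles over products of spheres}\label{sec:bundles}

In this section we consider odd algebras in which all but one of the generators are closed. These are the models of spherical fibrations over products of odd spheres, and they already violate \eqref{question}. We begin with the general form of Example \ref{intro example}.

\begin{proposition}\label{quartic}
For every $k\geq 1$, there is a closed odd manifold $M$ with a free smooth action of a torus of dimension $k+1$ such that $\dim G(M)=1$ and the minimal model of $M$ has only one generator that is not closed.
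\end{proposition}

\begin{proof}
For $1\leq i\leq k$, take closed generators $a_i,b_i,c_i,b_i',c_i'$ of degree $3$ and $u_i,v_i$ of degree $7$. Add a generator $w$ of degree $15$ with
$$dw=\sum_{i=1}^k\big(v_ia_ib_ic_i+u_ia_ib_i'c_i'\big).$$
If $\theta$ exhibits $\la$ as a Gottlieb element, then the part of $\theta dw+d\theta w$ of length three is $\partial_\la(dw)$. No two monomials of $dw$ have three common factors, so the partial derivatives of $dw$ with respect to the closed generators are linearly independent. Thus $\la$ is a multiple of $w^*$, which is a Gottlieb element by Lemma \ref{G in Z}.

Define a deformation of rank $k+1$ by keeping the generators of degree $3$ closed and putting
$$Du_i=t_ia_ib_i,\qquad Dv_i=t_i^4,\qquad Dw=t_{k+1}^8+\sum_{i=1}^k\big(v_ia_ib_ic_i-t_i^3u_ic_i+u_ia_ib_i'c_i'\big).$$
The first two terms in each summand have opposite differentials, and the third is closed because $a_i^2=0$. Thus $D^2=0$. The deformation is proper by Lemma \ref{proper}, and \eqref{top degree} gives $N=28k+14$. Proposition \ref{realize} now applies.
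\end{proof}

We can save two generators by using a deformation that is not regular. The curvature in the next example comes from the Hilbert--Burch resolution of the ideal $(t_1,t_2)^3$.

\begin{proposition}\label{six}
Let $A$ have closed generators $x_1,x_2,x_3,x_4$ of degree $5$ and $u$ of degree $13$, along with a generator $w$ of degree $19$ such that $dw=x_1x_2x_3x_4$. Then $\dim G(A)=2$, and $A$ is the minimal model of a closed manifold with a free smooth action of a three-dimensional torus.
\end{proposition}

\begin{proof}
By Lemma \ref{detect}, applied to each $x_i$ in turn, and by Lemma \ref{G in Z}, the Gottlieb group is spanned by $u^*$ and $w^*$. Put $Dx_i=t_1^{4-i}t_2^{i-1}$. The elements $z_i:=t_2x_i-t_1x_{i+1}$, for $1\leq i\leq 3$, are cocycles of degree $7$, and
$$z_1z_2z_3=t_2^3\,x_1x_2x_3-t_1t_2^2\,x_1x_2x_4+t_1^2t_2\,x_1x_3x_4-t_1^3\,x_2x_3x_4=-D(x_1x_2x_3x_4).$$
We therefore obtain a deformation of rank three by putting
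$$Du=z_1z_2\qquad\text{and}\qquad Dw=t_3^{10}+x_1x_2x_3x_4+uz_3.$$
Its curvature ideal is $(t_1,t_2)^3+(t_3^{10})$, so it is proper. We have $N=49$, and Proposition \ref{realize} applies.
\end{proof}

The following result completes the proof of Theorem \ref{second}.

\begin{proposition}\label{five}
If an odd algebra $A$ with at most five generators has a proper deformation of rank $r$, then $r\leq\dim G(A)$.
\end{proposition}

\begin{proof}
If $d=d_2$, this follows from Lemma \ref{G in Z} and Proposition \ref{center bound}. Otherwise, list the generators in order of increasing degree, and recall that the deformed differential of each one involves only its predecessors. There must be exactly five generators $w_1,\ldots,w_5$, and after rescaling we have $D_4w_5=w_1w_2w_3w_4$. Since $w_5^*\in G(A)$, it is enough by Proposition \ref{center bound} to show that the curvature ideal is principal.

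We have $D_2w_1=D_2w_2=0$. Write
$$f_i=D_0w_i,\qquad D_2w_3=p\,w_1w_2,\qquad D_2w_5=\sum_{i<j\leq 4}s_{ij}\,w_iw_j.$$
Then $D_2(w_iw_j)=0$ for $i,j\leq 3$, so
$$D_2D_2w_5=s_{34}\,p\,w_1w_2w_4+h\,w_1w_2w_3$$
for some $h$ in the ideal $(s_{14},s_{24},s_{34})$. The equation $D_0D_4w_5+D_2D_2w_5=0$ now says that
$$f_1=f_2=0,\qquad f_3=-s_{34}\,p,\qquad f_4=h.$$
The coefficient of $w_4$ in the equation $D_0D_2w_5=0$ gives $s_{34}f_3=0$. Hence $f_3^2=0$, and so $f_3=0$. The remaining coefficients of that equation give $s_{i4}f_4=0$ for $i\leq 3$. Hence $f_4^2=hf_4=0$, and so $f_4=0$. The curvature ideal is therefore generated by $f_5$.
\end{proof}

\section{Example: Prescribing the toral rank and the Gottlieb group}\label{sec:prescribe}

In this section we prove Theorem \ref{first}. The examples of Section \ref{sec:bundles} have large centers, so Proposition \ref{center bound} does not determine their toral rank. We now remove the auxiliary generators from the center by pairing them in a nondegenerate quadratic expression $\omega$.

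If $g=r$, we may take $M=(S^3)^r$. We therefore assume that $k:=r-g$ is positive. Introduce closed generators
$$a_i,\,u_i\quad(1\leq i\leq k)\qquad\text{and}\qquad c_j,\,c_j'\quad(0\leq j\leq k),$$
of degrees $|a_i|=3$, $|u_i|=11$, $|c_j|=5$, and $|c_j'|=9$. For $1\leq i\leq k$, define
$$\omega:=\sum_{j=1}^k u_ja_j+\sum_{j=0}^k c_jc_j',\qquad
m_i:=c_i'\prod_{\substack{1\leq j\leq k\\ j\neq i}}a_jc_j,\qquad
\ell_i:=a_ic_0m_i.$$
The element $\omega$ has degree $14$. The monomials $\ell_i$ are distinct, and they have length $2k+1$ and degree $8k+9$. Each of them contains exactly one factor of every monomial of $\omega$. Thus $\omega\ell_i=0$, but $\ell_i$ is not divisible by any monomial of $\omega$.

In both of the deformations below, we put $Du_i=t_i^2a_ic_0$ and keep all of the $a_i$, $c_j$, and $c_j'$ closed. Then
\begin{equation}\label{identities}
D\omega=0,\qquad D\ell_i=0,\qquad D(u_im_i)=t_i^2\,\ell_i.
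\end{equation}

\begin{proposition}\label{elliptic case}
Theorem \ref{first} holds when $1\leq g<r$.
\end{proposition}

\begin{proof}
Form $A$ by adjoining generators $v_1,\ldots,v_{r-1}$ of degree $13$ and a generator $w$ of degree $8k+21$, with
$$dv_1=\cdots=dv_{r-2}=0,\qquad dv_{r-1}=\omega,\qquad dw=\sum_{i=1}^k v_i\ell_i.$$
This makes sense because $k\leq r-1$, and $d^2=0$ because $\omega\ell_i=0$. If $g\geq 2$, then $v_{r-1}$ does not occur in $dw$, so $A$ is two-stage.

The space $d_2W$ is spanned by $\omega$, so $Z(A)$ has basis $v_1^*,\ldots,v_{r-1}^*,w^*$. The monomials $\ell_i$ are reduced, so every Gottlieb element vanishes on $v_1,\ldots,v_k$ by Lemma \ref{detect}. The generators $v_{k+1},\ldots,v_{r-1},w$ occur in no differential. By Lemma \ref{G in Z}, their duals form a basis of $G(A)$. Thus $\dim Z(A)=r$ and $\dim G(A)=r-k=g$.

Now put $Dv_i=t_i^7+dv_i$ for $1\leq i\leq r-1$, and let
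\begin{equation}\label{Psi}
\Psi:=\sum_{i=1}^k\big(v_i\ell_i-t_i^5\,u_im_i\big).
\end{equation}
By \eqref{identities}, we have $D^2v_i=0$ and $D\Psi=\sum (dv_i)\,\ell_i=0$. Setting $Dw=t_r^{4k+11}+\Psi$ therefore gives a deformation of $A$ of rank $r$. Its curvature ideal is $(t_1^7,\ldots,t_{r-1}^7,t_r^{4k+11})$, so it is proper. Equation \eqref{top degree} gives
$$N=14(2k+1)+13(r-1)+(8k+21)-r=36k+12r+22,$$
which is not divisible by four. Proposition \ref{realize} provides the manifold $M$ and the free action. Finally, $\rk(M)\leq\dim Z(A)=r$ by Theorem \ref{halperin} and Proposition \ref{center bound}.
\end{proof}

To remove the last Gottlieb element, we will replace the sphere corresponding to $w$ with a fiber that has trivial center. We use the Lie algebra
$$\fL:=\big\langle\, x_1,y_1,x_2,y_2\;\big|\;[x_1,y_1]+[x_2,y_2]=0\,\big\rangle,$$
which is associated to the lower central series of the fundamental group of a surface of genus two \cite{Lab70}. The two properties that we need are well known.

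\begin{lemma}\label{surface}
The center of $\fL$ is trivial, and $H^*(\fL)$ is a Poincar\'e duality algebra with Betti numbers $1,4,1$.
\end{lemma}

\begin{proof}
Let $\fF$ be the free Lie algebra on $y_1$ and on symbols $x_2^{(j)},y_2^{(j)}$ for $j\geq 0$. Let $x_1$ act on $\fF$ by the derivation that raises the superscript of each symbol by one and takes $y_1$ to $-[x_2^{(0)},y_2^{(0)}]$. Comparing presentations, we see that $\fL=\Q x_1\ltimes\fF$. The action of $x_1$ on $\fF/[\fF,\fF]$ has a one-dimensional kernel and a three-dimensional cokernel, so the Hochschild--Serre spectral sequence gives the stated Betti numbers. The cup product on $H^1(\fL)$ is dual to the defining relation, and is therefore nondegenerate.

The center is graded by bracket length. A central element of length at least two lies in $\fF$, whose center is trivial. No nonzero element of length one is central, since there is only one relation of length two.
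\end{proof}

\begin{proposition}\label{hyperbolic case}
Theorem \ref{first} holds when $g=0$.
\end{proposition}

\begin{proof}
We now have $k=r$. Form an elliptic algebra $A_0$ by adjoining to the $a_i,u_i,c_j,c_j'$ two closed generators $e,e'$ of degree $7$ and generators $v_1,\ldots,v_r$ of degree $13$, with
$$dv_1=\cdots=dv_{r-1}=0\qquad\text{and}\qquad dv_r=\omega+ee'.$$
Putting $Dv_i=t_i^7+dv_i$ gives a proper deformation of $A_0$ of rank $r$. By \eqref{top degree}, its cohomology has top degree $40r+28$. Define $\Psi$ by \eqref{Psi}. Then $\Psi e$ has odd degree $8r+29$, and
$$D(\Psi e)=(\omega+ee')\,\ell_r\,e=0.$$

Grade $\fL$ by putting $x_1,x_2$ in degree $2$ and $y_1,y_2$ in degree $8r+30$. Its Chevalley--Eilenberg cochains form an odd algebra $(\La Y,d_\fL)$ with quadratic differential, where $Y$ is the graded dual of $\fL$ with degrees raised by one \cite[\S 23]{FHT}. By Lemma \ref{surface}, this algebra has trivial center, and its cohomology is a Poincar\'e duality algebra with top degree $8r+34$.

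There is a derivation of $\fL$ that takes $x_1$ to $y_1$ and kills the other three generators; it respects the defining relation because $[y_1,y_1]=0$. Its transpose extends to a derivation $\delta$ of $\La Y$ of degree $-(8r+28)$ that commutes with $d_\fL$. Choose a homogeneous basis of $Y$ that contains the closed elements $\xi$ and $\eta$ dual to $x_1$ and $y_1$. We have $\delta\eta=\xi$. On $S\otimes A_0\otimes\La Y$, consider the derivation
$$\widetilde D:=D+d_\fL+(\Psi e)\,\delta,$$
which has degree one. Its square is zero, since $\Psi e$ is an odd cocycle and $\delta$ commutes with $D+d_\fL$. Let $A$ be its reduction modulo $\mm$. Then $A$ is an odd algebra, and $\widetilde D$ is a deformation of $A$ of rank $r$.

The second page of the Serre spectral sequence for $\widetilde D$ is $H(S\otimes A_0,D)\otimes H^*(\fL)$. This is a finite-dimensional Poincar\'e duality algebra, and its top class survives for degree reasons. Hence every later page satisfies Poincar\'e duality, and so does the cohomology of $\widetilde D$. Its top degree is
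$$N=(40r+28)+(8r+34)=48r+62,$$
which is not divisible by four. Proposition \ref{realize} provides a closed manifold $M$ with minimal model $A$ and a free smooth action of an $r$-dimensional torus.

It remains to compute the center and the Gottlieb group. The term involving $\delta$ contributes nothing to the quadratic part of the differential of $A$. Therefore $Z(A)$ is the direct sum of the centers of $A_0$ and $(\La Y,d_\fL)$, and it has basis $v_1^*,\ldots,v_r^*$. In particular, $\rk(M)=r$ by Theorem \ref{halperin} and Proposition \ref{center bound}. In $A$ we have
$$d\eta=\sum_{i=1}^r v_i\,(\ell_i\,e\,\xi).$$
Every monomial in the differential of a generator of $A$ is a monomial of $\omega+ee'$, a product of two basis elements of $Y$, or a multiple of some $v_j$. None of these divides $\ell_ie\xi$, so the monomials $\ell_ie\xi$ are reduced. By Lemma \ref{detect}, every Gottlieb element vanishes on $v_1,\ldots,v_r$. Since $G(A)\subset Z(A)$, we conclude that $G(A)=0$.
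\end{proof}

\end{document}
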